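\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Robust Safety of Linear Dynamical Systems\\ without O-Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $M$, a bounded semialgebraic set $S$ and a semialgebraic
set $T$, the Robust Safety Problem asks whether some
$\eps$-neighbourhood of $S$ stays out of $T$ under all powers of $M$.
Karimov showed that this problem is decidable in every dimension, that
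the optimal margin of safety is algebraic and can be approximated, and
that the asymptotic margin can be computed exactly. His proof goes
through o-minimality of the real exponential field, limits of sequences
of sets, and Masser's bound on multiplicative relations. We give a short
proof of the full theorem that needs none of these. A finite covering
argument replaces the first two, and the pigeonhole principle replaces
the third. Beyond basic algebra, we quote only the Tarski--Seidenberg
theorem and Kronecker's approximation theorem.
\end{abstract}

\section{Introduction}

A discrete-time \emph{linear dynamical system} (LDS) applies a fixed
matrix $M$ over and over to a state $s\in\R^d$, producing the
\emph{orbit} $(M^ns)_{n\in\N}$. The basic question in the verification
of such systems is whether the orbit ever enters a given semialgebraic
set $T$ of unsafe states. For hyperplanes and halfspaces this question
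already contains the notoriously difficult Skolem and Positivity
Problems for linear recurrence sequences.

Matters improve when the initial state may be perturbed. Write
$B(S,\eps)$ for the set of points at Euclidean distance less than $\eps$
from $S$, and $\A$ for the field of real algebraic numbers. The
\emph{Robust Safety Problem} asks whether there is $\eps>0$ such that no
orbit starting in $B(S,\eps)$ enters $T$. For bounded $S$ it is solved
by the following theorem of Karimov \cite[Theorem~1]{karimov}, of which
we give a simpler proof.

\begin{theorem}\label{thm:main}
Let $M\in\A^{d\times d}$, and let $S,T\subseteq\R^d$ be semialgebraic,
with $S$ non-empty and bounded. Put
\begin{align*}
\mu_1&=\sup\,\{\eps\ge0 : M^n\cdot B(S,\eps)\cap T=\varnothing
   \text{ for all } n\in\N\},\\
\mu_2&=\sup\,\{\eps\ge0 : M^n\cdot B(S,\eps)\cap T=\varnothing
   \text{ for all sufficiently large } n\}.
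\end{align*}
\begin{enumerate}
\item[(a)] The value $\mu_2$ lies in $\A\cup\{\infty\}$ and can be
computed.
\item[(b)] Given a rational $\eps\in(0,\mu_2)$, we can compute $N$ such
that $M^n\cdot B(S,\eps)\cap T=\varnothing$ for all $n\ge N$.
\item[(c)] If $T\neq\varnothing$, then $\mu_1\in\A$, we can approximate
$\mu_1$ from above and from below to any precision, and we can decide
whether $\mu_1=0$.
\end{enumerate}
\end{theorem}

The proviso in (c) is left implicit in \cite{karimov}. It excludes only
the decidable case $T=\varnothing$, in which $\mu_1=\infty$. An instance
is robustly safe exactly when $\mu_1>0$.

The proof in \cite{karimov} factors $M=CD$ into a scaling $C$ and a
rotation $D$, and is built around the \emph{limit shape} of the
preimages of $T$ under $C^n$. It uses o-minimality of the real
exponential field \cite{wilkie} to show that these sets converge in the
sense of Kuratowski. It then shows that their limit is semialgebraic and
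computable, and links the limit to $\mu_2$ by studying orbits of open
sets under $D$. The closure $\Dcal$ of the powers of $D$ is computed
from Kronecker's theorem and a bound of Masser \cite{masser}.

We keep the factorisation but take no limit of a sequence of sets.
Instead we show directly that $\mu_2$ is unchanged if the factor $D^n$
in $M^n=C^nD^n$ is allowed to range over all of $\Dcal$. Cut $\Dcal$
into finitely many small patches. Below the margin $\mu_2$, each patch
is safe at infinitely many times, namely the large times at which $D^n$
lies in it. But safety of a patch is a semialgebraic condition on $C^n$,
and such a condition changes its truth value only finitely often. So all
patches are safe from some time on. This argument and three short lemmas
make up the proof.

\paragraph*{Related work}
The closest work is \cite{karimov}. Before it, Akshay et al.\
\cite{akshay} decided robust safety for a single initial point and a
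hyperplane or halfspace target. D'Costa et al.\ \cite{dcosta} handled a
single initial point and a semialgebraic target, using o-minimality and
limits of sets.

Several of our ingredients are borrowed. The factorisation, and the
over-approximation of $D^n$ by $\Dcal$, appear in \cite{karimov} and in
similar forms in \cite{almagor,dcosta}. Describing $\Dcal$ by
multiplicative relations is standard; see \cite{ow}.
Lemma~\ref{lem:scaling} is the dominant-term computation of
\cite{dcosta,karimov}, arranged so that it needs no appeal to
o-minimality. Lemma~\ref{lem:relations} is a weak form of the bounds in
\cite{loxton,masser}, and we claim no novelty for it. Its proof combines
Kronecker's finiteness argument for algebraic integers with a
path-cutting device familiar from integer programming \cite{ew}. A
reader content to quote Masser, as \cite{karimov} does, can skip it. Our
contribution is the covering argument of Section~\ref{sec:proof}, and
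the observation that with it these elementary ingredients suffice.

\section{Preliminaries}

\subsection{Notation and conventions}

We take $0\in\N$ and write $\T$ for the complex unit circle. The symbol
$\|\cdot\|$ denotes the Euclidean norm and the associated operator norm.
Products of sets of matrices and vectors are formed elementwise. Note
that $B(S,0)=\varnothing$, and that $\inf\varnothing=\infty$.

For a tuple $z$ of $m$ non-zero complex numbers and $v\in\Z^m$, let
$z^v=z_1^{v_1}\cdots z_m^{v_m}$. We call $v$ a \emph{relation} of $z$ if
$z^v=1$. The relations of $z$ form a subgroup of $\Z^m$.

\subsection{Semialgebraic sets and algebraic numbers}

A subset of $\R^k$ is \emph{semialgebraic} if it is a Boolean
combination of sets $\{p>0\}$, where $p$ is a polynomial with integer
coefficients. Matrices and complex vectors are viewed as tuples of
reals. The Tarski--Seidenberg theorem \cite{bpr} states that a set
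defined by a first-order formula over $(\R,+,\cdot,<)$, with constants
from $\A$, is semialgebraic, and that such a description can be computed
from the formula. A semialgebraic subset of $\R$ is a finite union of
points and intervals with algebraic or infinite endpoints. Its supremum
and infimum therefore lie in $\A\cup\{\pm\infty\}$ and are computable.
We use exact arithmetic and linear algebra over the algebraic numbers
freely.

\subsection{Kronecker's theorem}

\begin{theorem}[Kronecker; see {\cite[Chap.~III]{cassels}}]
\label{thm:kronecker}
Let $\gamma,z\in\T^m$, and suppose that every relation of $\gamma$ is a
relation of $z$. Then every neighbourhood of $z$ contains
$(\gamma_1^n,\dots,\gamma_m^n)$ for infinitely many $n\in\N$.
\end{theorem}

The theorem is often stated with a single $n\in\Z$. To obtain large
positive $n$, add to it a large $q$ for which all $\gamma_i^q$ are close
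to $1$. Such $q$ exist by the pigeonhole principle.

\section{Rotation and scaling}

Let $\lambda_1,\dots,\lambda_m$ be the distinct complex eigenvalues of
$M$, and let $P_j$ be the projection onto the generalised eigenspace of
$\lambda_j$ along the other generalised eigenspaces. Put
$\gamma_j=\lambda_j/|\lambda_j|$, or $\gamma_j=1$ if $\lambda_j=0$.
Define
\[
R(z)=z_1P_1+\dots+z_mP_m\quad(z\in\T^m),\qquad
D=R(\gamma),\qquad C=MD^{-1}.
\]
The map $R$ is a continuous homomorphism from $\T^m$ to the invertible
matrices. Complex conjugation permutes the pairs $(\gamma_j,P_j)$, so
$D$ and $C$ are real. Their entries are algebraic and computable. Since
$D$ commutes with $M$, we have $M^n=C^nD^n$.

On the image of $P_j$ the matrix $C$ acts as $M/\gamma_j$, whose only
eigenvalue there is $|\lambda_j|$. Hence $(C-|\lambda_j|I)^dP_j=0$, and
the binomial theorem gives
\begin{equation}\label{eq:closed}
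C^n=\sum_{j:\,\lambda_j\ne0}\ \sum_{k<d}\binom nk
|\lambda_j|^{\,n-k}\,(C-|\lambda_j|I)^kP_j\qquad(n\ge d).
\end{equation}

\subsection{Dynamics of the rotation}

We first show that short relations generate all relations.

\begin{lemma}\label{lem:relations}
We can compute $\ell\in\N$ such that every relation of $\gamma$ is a sum
of relations $u$ with $\|u\|_\infty\le\ell$.
\end{lemma}

\begin{proof}
Compute positive integers $a\le H$ such that the $2m$ numbers
$a\gamma_i^{\pm1}$ are algebraic integers whose conjugates all have
modulus at most $H$. Let $W$ be the set of algebraic integers in
$\Q(\gamma_1,\dots,\gamma_m)$ whose conjugates all have modulus at most
$H^m$. If $g$ bounds the degree of this field, then the minimal
polynomial of an element of $W$ has degree at most $g$ and integer
coefficients of modulus at most $(1+H^m)^g$. So we can compute
$\ell\ge|W|$.

We argue by induction on $\|v\|_1$. Let $v$ be a relation with
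$k=\|v\|_\infty>\ell$. Inverting some of the $\gamma_i$ affects none of
$a,H,W$, so we may assume that $v\ge0$ coordinatewise. For
$0\le j\le\ell$, divide with remainder: $jv=kw_j+e_j$, where
$w_j,e_j\in\N^m$ and the entries of $e_j$ are less than $k$. As
$\gamma^v=1$,
\[
(a^m\gamma^{w_j})^k=a^{mk}\gamma^{-e_j}.
\]
The right-hand side is a product of $mk$ factors, each equal to $a$ or
to some $a\gamma_i^{-1}$. It is thus an algebraic integer with
conjugates of modulus at most $H^{mk}$, and so $a^m\gamma^{w_j}\in W$.

There are more than $|W|$ indices $j$, so $u=w_{j'}-w_j$ is a relation
for some $j<j'$. When $j$ grows by one, each entry of
$w_j=\lfloor jv/k\rfloor$ grows by $0$ or $1$, and an entry with $v_i=k$
grows by $1$. Therefore $u\neq0$ and $\|u\|_\infty\le\ell$. Moreover
$0\le u\le w_{j'}\le v$, so the induction hypothesis applies to $v-u$.
\end{proof}

\begin{lemma}\label{lem:rotation}
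We can compute a compact semialgebraic group
$\Dcal\subseteq\R^{d\times d}$ that contains $D$, and in which every
non-empty relatively open subset contains $D^n$ for infinitely many
$n\in\N$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $z\in\T^m$ that satisfy every relation of
$\gamma$. This is a compact group containing $\gamma$. By
Lemma~\ref{lem:relations}, it is cut out by the relations of $\gamma$ in
$\{-\ell,\dots,\ell\}^m$, which we can list by testing each vector. So
$X$ and $\Dcal=R(X)$ are semialgebraic and computable. By
Theorem~\ref{thm:kronecker} and continuity of $R$, each element of
$\Dcal$ is the limit of a subsequence of $(D^n)_{n\in\N}$, and in
particular is real.
\end{proof}

\subsection{Dynamics of the scaling}

\begin{lemma}\label{lem:scaling}
Let $Y\subseteq\R\times\R^{d\times d}$ be semialgebraic.
\begin{enumerate}
\item[(a)] For each $\eps\in\R$, the truth value of $(\eps,C^n)\in Y$ is
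constant for all sufficiently large $n$.
\item[(b)] The set of $\eps$ for which it is eventually true is
semialgebraic and computable.
\item[(c)] Given $\eps\in\Q$, we can compute $N$ such that the truth
value is constant for $n\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taken together, the three assertions pass to Boolean combinations, so we
may assume that $Y=\{p>0\}$ for one polynomial $p$. Substitute
\eqref{eq:closed} into $p$, take real parts and collect terms. This
gives
\begin{equation}\label{eq:expand}
p(\eps,C^n)=\sum_{i=1}^{t}c_i(\eps)\,n^{k_i}r_i^{\,n}\qquad(n\ge d),
\end{equation}
where the $c_i$ are polynomials over $\A$, $k_i\in\N$, $0<r_i\in\A$, and
the pairs $(r_i,k_i)$ are strictly decreasing in lexicographic order.
All these data are computable.

For $i>j$ there is a computable $A_{ij}\in\A$ with
\[
\frac{n^{k_i}r_i^{\,n}}{n^{k_j}r_j^{\,n}}\le\frac{A_{ij}}{n}
\qquad(n\ge1).
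\]
Indeed, if $r_i=r_j$ then $k_i<k_j$, and $A_{ij}=1$ will do. Otherwise
put $\theta=1-r_i/r_j>0$. Then
$(r_i/r_j)^n\le e^{-\theta n}\le(k_i+1)!/(\theta n)^{k_i+1}$, and we
take $A_{ij}=(k_i+1)!/\theta^{k_i+1}$.

Fix $\eps$. If all $c_i(\eps)$ vanish, then \eqref{eq:expand} is zero
for all $n\ge d$. Otherwise let $c_j(\eps)$ be the first non-zero
coefficient. Then \eqref{eq:expand} has the sign of $c_j(\eps)$ for
every $n\ge d$ that exceeds
$\sum_{i>j}A_{ij}|c_i(\eps)|/|c_j(\eps)|$. This proves (a) and (c). The
set in (b) consists of those $\eps$ for which a first non-zero
coefficient exists and is positive, which is a Boolean combination of
sign conditions on $c_1,\dots,c_t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a set $U\subseteq\Dcal$ \emph{$\eps$-safe at time $n$} if
$C^n\cdot U\cdot B(S,\eps)$ is disjoint from $T$. This says that
$(\eps,C^n)$ belongs to
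\[
Y_U=\{(\eps,A) : AGx\notin T \text{ for all } G\in U
\text{ and } x\in B(S,\eps)\}.
\]
If $U$ is semialgebraic, then by Tarski--Seidenberg so is $Y_U$, and it
is computable from $U$. Let $E$ be the set of $\eps\ge0$ such that
$\Dcal$ is $\eps$-safe at all sufficiently large times. Note that
$0\in E$. Since $D^n\in\Dcal$,
\begin{equation}\label{eq:easy}
M^n\cdot B(S,\eps)\ \subseteq\ C^n\cdot\Dcal\cdot B(S,\eps),
\end{equation}
and hence $E\subseteq[0,\mu_2]$. The heart of the proof is that this
over-approximation loses at most the endpoint.

\begin{claim}
$[0,\mu_2)\subseteq E$.
\end{claim}

\begin{proof}
Let $0\le\eps<\eps'<\mu_2$. Choose $b>0$ that bounds the norms of all
matrices in $\Dcal$ and of all points in $B(S,\eps)$. By compactness,
$\Dcal$ is a finite union of non-empty \emph{patches} of diameter at
most $(\eps'-\eps)/b^2$, each the intersection of $\Dcal$ with an open
box with rational corners.

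Fix a patch $U$, and suppose that $D^n\in U$. For $G\in U$ and
$x\in B(S,\eps)$, the point $x'=D^{-n}Gx$ satisfies
\[
M^nx'=C^nGx
\qquad\text{and}\qquad
\|x'-x\|=\|D^{-n}(G-D^n)x\|\le\eps'-\eps .
\]
Therefore
\begin{equation}\label{eq:patch}
C^n\cdot U\cdot B(S,\eps)\ \subseteq\ M^n\cdot B(S,\eps')
\qquad\text{whenever } D^n\in U.
\end{equation}
As $\eps'<\mu_2$, the right-hand side misses $T$ for all large $n$. By
Lemma~\ref{lem:rotation}, $D^n\in U$ for infinitely many $n$. So $U$ is
$\eps$-safe at infinitely many times, and then, by
Lemma~\ref{lem:scaling}(a) applied to $Y_U$, at all large times. There
are finitely many patches, so the same is true of their union $\Dcal$.
\end{proof}

\paragraph*{Parts (a) and (b).}
We have shown that $\mu_2=\sup E$. By Lemma~\ref{lem:scaling}(b) applied
to $Y_\Dcal$, the set $E$ is semialgebraic and computable, which gives
(a). A rational $\eps\in(0,\mu_2)$ lies in $E$, so
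Lemma~\ref{lem:scaling}(c) yields $N$ such that $\Dcal$ is $\eps$-safe
at every time $n\ge N$. Now (b) follows from \eqref{eq:easy}.

\paragraph*{Part (c).}
For $n\in\N$ let
$\eps_n=\inf\,\{\|x-s\| : s\in S,\ M^nx\in T\}$, a computable element of
$\A\cup\{\infty\}$. The set $M^n\cdot B(S,\eps)$ misses $T$ exactly when
$\eps\le\eps_n$, so $\mu_1=\inf_n\eps_n$. Put
$\beta=\min(\eps_0,\mu_2)$. Then $\mu_1\le\beta$, and $\beta$ is a
computable algebraic number because $S$ and $T$ are non-empty. If
$\beta=0$, then $\mu_1=0$ and we are done.

Otherwise, take any rational $q\in(0,\beta)$. Part (b) provides $N$ with
$\eps_n\ge q$ for all $n\ge N$, so the number
\[
\xi=\min(q,\mu_1)=\min(q,\eps_0,\dots,\eps_{N-1})
\]
is algebraic and computable from $q$. The three assertions follow.
\begin{itemize}
\item Either $\mu_1=\beta$, or $\mu_1=\xi$ for a choice of
$q\in(\mu_1,\beta)$. In both cases $\mu_1\in\A$.
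\item For any choice of $q$, we have $\mu_1=0$ if and only if $\xi=0$.
\item If $\xi<q$ then $\mu_1=\xi$, and otherwise $q\le\mu_1\le\beta$.
Choosing $q$ close to $\beta$ thus encloses $\mu_1$ in an interval as
short as we please. \qed
\end{itemize}

\section{Other consequences}

We close with two remarks, neither of which is needed for
Theorem~\ref{thm:main}. First, the patches also describe what happens
above the asymptotic margin: the system then fails with bounded gaps.

\begin{proposition}
If $\eps'>\mu_2$, there is $K\in\N$ such that, for all large $n$, the
set $M^{n+k}\cdot B(S,\eps')$ meets $T$ for some $0\le k\le K$.
\end{proposition}

\begin{proof}
Choose $\eps\in(\mu_2,\eps')$ and form patches as in the Claim. The
derivation of \eqref{eq:patch} used only $\eps<\eps'$. Since
$\eps\notin E$, some patch $U$ fails to be $\eps$-safe at infinitely
many times, and hence at all large times by
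Lemma~\ref{lem:scaling}(a). So $M^n\cdot B(S,\eps')$ meets $T$ for every
large $n$ with $D^n\in U$.

For each $G\in\Dcal$, the relatively open set $G^{-1}U$ contains some
$D^k$ with $k\in\N$. The relatively open sets $UD^{-k}$ therefore cover
$\Dcal$, and by compactness those with $k\le K$ suffice for some $K$.
For every $n$ we then have $D^{n+k}\in U$ for some $k\le K$.
\end{proof}

Second, some arithmetic in the spirit of Lemma~\ref{lem:relations} is
unavoidable, because Theorem~\ref{thm:main} contains a test for
multiplicative independence. Given algebraic
$\gamma_1,\dots,\gamma_m\in\T$, let $M$ act on $\mathbb{C}^m=\R^{2m}$ as
$\operatorname{diag}(\gamma_1,\dots,\gamma_m)$. Take
$S=\{(1,\dots,1)\}$ and $T=\{z\}$ with $z_j=\pi_j/\overline{\pi_j}$,
where the $\pi_j$ are Gaussian primes dividing distinct rational primes
congruent to $1$ modulo $4$. By unique factorisation, $z$ has no
non-zero relation. As $M$ is an isometry, $\mu_1$ is the distance from
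$z$ to the orbit of $(1,\dots,1)$. Every point in the closure of this
orbit satisfies all relations of $\gamma$. Together with
Theorem~\ref{thm:kronecker}, this shows that $\mu_1=0$ exactly when
$\gamma$ has no non-zero relation.

\end{document}
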